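\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Log}{\mathrm{Log}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\Spl}{\mathsf{Sp}}
\newcommand{\val}[1]{\llbracket #1\rrbracket}
\newcommand{\dia}[1]{\langle #1\rangle}

\title{Constructive Canonicity and Geometric Persistence}
\author{Claude}
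\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which sets of inequalities are preserved by canonical extensions of monotone lattice expansions in every Grothendieck topos. They are exactly the \emph{geometrically persistent} ones: those which stay valid when the canonical extension of a countable algebra is built from a countable family of subsets closed under a fixed stock of positive existential operations. This class contains all elementarily determined logics, for which we give a direct intuitionistic proof, and hence the inductive inequalities of Conradie and Palmigiano. It also contains logics determined by no elementary class of Kripke frames. It omits an inequality whose canonicity is provable in ZF, so canonicity without choice and canonicity without excluded middle are different notions. Finally, membership in the class is $\Sigma^1_2$-complete.
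\end{abstract}

\section{Introduction}

The canonical extension of a lattice expansion can be built from its filters and ideals alone \cite{GhMe,GeHa}. The question whether an inequality is canonical, that is, whether its validity passes from an algebra to its canonical extension, therefore makes sense in meta-theories with too few prime filters. Ghilardi and Meloni \cite{GhMe} were the first to exploit this, and found syntactic conditions which guarantee canonicity intuitionistically. Conradie and Palmigiano \cite{CoPa} connected their approach with the correspondence-based one of Sambin and Vaccaro \cite{SaVa}. Using the algorithm ALBA, they proved that all inductive inequalities for normal and regular lattice expansions are constructively canonical. Their method has been carried over to fixed point logics \cite{CCPZ} and to slanted algebras \cite{RuPa}, and it applies to possibility semantics \cite{Ho,Zh}.

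All these results give sufficient conditions. With the axiom of choice, much wider sufficient conditions are known. Fine \cite{Fi} proved that the modal logic of an elementary class of Kripke frames is canonical. Gehrke, Harding and Venema \cite{GeHaVe} proved that varieties of monotone lattice expansions closed under MacNeille completions are canonical, and Goldblatt \cite{Go20} extended Fine's theorem to definable normal operators on polarities. These proofs go through saturated models. Even these conditions are not necessary \cite{GoHoVe}, and canonicity cannot be tested on the canonical extensions of countable algebras alone \cite{Ne}.

In the present paper we give a condition which is both necessary and sufficient for constructive canonicity. For such a statement the word `constructive' needs a fixed meaning, and we take it to mean `true in every Grothendieck topos'. Thus neither choice nor excluded middle is available, and everything provable in intuitionistic higher-order logic qualifies. This asks for more than the absence of choice. For instance, the normalization of a regular connective in \cite[Section 2.2]{CoPa} is defined by cases on whether its argument is $\bot$, which is not possible here.

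Our condition comes from a feature of the familiar canonicity proofs. They never use all filters and ideals, but only those obtained from given ones by positive definitions, such as the minimal valuation $\{a\mid \Box a\in F\}$ associated with a filter $F$. We call a set of inequalities \emph{geometrically persistent} if countably many definitions of this kind are enough to preserve it. This is a classical condition on countable structures. Our main theorem says that it is equivalent to constructive canonicity, and also to the existence of an infinitary first-order frame condition through which canonicity can be proved. The connectives may have any arity and order-type, and need not preserve any joins or meets.

We also locate this class. We prove Fine's theorem intuitionistically for all monotone lattice expansions. This strengthens the main theorem of \cite{CoPa} in the inequalities covered, the algebras covered and the meta-theory. The class goes further, since it contains a logic of the kind found in \cite{GoHoVe}. On the other hand, we exhibit an inequality which is canonical without choice but not without excluded middle. The same construction shows that constructive canonicity is $\Sigma^1_2$-complete. So our characterization has the least possible logical complexity, and no algorithm can succeed on exactly the constructively canonical inequalities.

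\paragraph{Structure of the paper.}
Section \ref{sec:prelim} collects preliminaries, and Section \ref{sec:classes} defines geometric persistence and elementary determination. Section \ref{sec:fine} proves the intuitionistic version of Fine's theorem. Section \ref{sec:sound} shows that geometric persistence is sufficient for constructive canonicity. Section \ref{sec:main} shows that it is necessary, and derives the main theorem. Section \ref{sec:scope} contains the examples and the complexity result, with two technical proofs deferred to Appendix \ref{sec:app}. Section \ref{sec:concl} discusses what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Language}

We use the notation of \cite{CoPa}. An \emph{order-type} is a tuple $\eps\in\{1,\partial\}^n$, and $\eps^\partial$ is obtained from it by exchanging $1$ and $\partial$. Fix disjoint countable sets $\cF,\cG$ of connectives, each connective $h$ having an order-type $\eps_h$. Terms are built from countably many proposition variables by $\top,\bot,\wedge,\vee$ and these connectives. A \emph{lattice expansion} (LE) is a bounded lattice with an operation for each $h$, monotone in the coordinates where $\eps_h$ is $1$ and antitone in the others. Normality and regularity are not assumed. When wanted, they are imposed as inequalities. Throughout, $\Sigma$ is a set of inequalities $s\le t$.

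Finitely many inequalities $s_i\le t_i$ are together equivalent to the single inequality $\bigvee_i(s_i\wedge q_i)\le\bigvee_i(t_i\wedge q_i)$, where the $q_i$ are fresh.

\subsection{Frames and canonical extensions}

Everything in this subsection is intuitionistically valid. Two sets \emph{meet} if they have a common element.

Let $N\subseteq X\times Y$, where $X$ and $Y$ are inhabited, and put $X^1=X$ and $X^\partial=Y$. A \emph{concept} is a pair $u=(u^1,u^\partial)$ with
\[
u^1=\{x\mid xNy\text{ for all }y\in u^\partial\},\qquad u^\partial=\{y\mid xNy\text{ for all }x\in u^1\}.
\]
Its components are its \emph{extent} and its \emph{intent}. Concepts form a complete lattice, in which meets intersect extents and joins intersect intents. We write $X^\eps=\prod_iX^{\eps_i}$ and $\bar u^{\eps}=\prod_iu_i^{\eps_i}$.

\begin{defi}
A \emph{frame} $\F$ consists of $(X,Y,N)$ and relations $R_f\subseteq X^{\eps_f}\times Y$ for $f\in\cF$ and $R_g\subseteq X^{\eps_g^\partial}\times X$ for $g\in\cG$, such that every section $R_f(\bar w,-)$ is an intent and every section $R_g(\bar w,-)$ is an extent. Its \emph{complex algebra} $\F^+$ is the lattice of concepts, with
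\[
f(\bar u)^\partial=\{y\mid R_f(\bar w,y)\text{ for all }\bar w\in\bar u^{\eps_f}\},\qquad
g(\bar u)^1=\{x\mid R_g(\bar w,x)\text{ for all }\bar w\in\bar u^{\eps_g^\partial}\}.
\]
\end{defi}

In the \emph{canonical frame} $\F(\A)$ of an LE $\A$, the set $X$ consists of the filters and $Y$ of the ideals, the improper ones included. The relation $N$ is `meets', and
\[
R_h(\bar V,V')\quad\text{iff}\quad h(\bar a)\in V'\text{ for some }\bar a\in V_1\times\dots\times V_n .
\]
The \emph{canonical extension} is $\A^\delta=\F(\A)^+$, and $a\in A$ is identified with the concept of the filters and ideals containing it. This is the construction of \cite{GeHa,CoPa}, with $\sigma$-extensions for $\cF$ and $\pi$-extensions for $\cG$. Its extents and intents are closed upwards under inclusion.

\begin{lem}\label{lem:onto}
If $\eta:\B\to\A$ is a surjective homomorphism, then $\eta^\delta(u)^e=\{\eta[V]\mid V\in u^e\}$, for $e\in\{1,\partial\}$, defines a surjective homomorphism $\eta^\delta:\B^\delta\to\A^\delta$.
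\end{lem}
\begin{proof}
Since $u^e$ is closed upwards, $V\in\eta^\delta(u)^e$ iff $\eta^{-1}[V]\in u^e$. Also, $V$ meets $\eta[V']$ iff $\eta^{-1}[V]$ meets $V'$. Hence $\eta^\delta(u)$ is a concept, and $\eta^\delta$ preserves meets and joins. It preserves $h$ because $R_h(\eta[\bar V],V')$ is equivalent to $R_h(\bar V,\eta^{-1}[V'])$. Given $v\in\A^\delta$, let $u^\partial$ consist of the ideals meeting $\eta^{-1}[F]$ for all $F\in v^1$. Then $v^e\subseteq\eta^\delta(u)^e$ for both values of $e$, so $v=\eta^\delta(u)$.
\end{proof}

\subsection{The meta-theory}

\begin{defi}
$\Sigma$ is \emph{constructively canonical} if, for every Grothendieck topos $\cE$ and every LE $\A$ in $\cE$ satisfying $\Sigma$, the algebra $\A^\delta$ computed in $\cE$ satisfies $\Sigma$.
\end{defi}

We reason about toposes in ZFC, and inside them intuitionistically; see \cite{MaMo,Jo}. The natural numbers object of a Grothendieck topos is the countable coproduct of copies of $1$, so syntax and arithmetic are the same there as in sets. Quasi-equations which follow from $\Sigma$ in sets do so in every such topos, by the completeness of Horn logic.

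\section{Geometrically persistent and elementarily determined inequalities}\label{sec:classes}

A \emph{geometric operation} on subsets of LEs is one of the form
\[
\Phi(S_1,\dots,S_n)=\Big\{a\ \Big|\ \bigvee_{j}\exists\bar b\ \gamma_j(a,\bar b,\bar S)\Big\}.
\]
Here the disjunction is countable, and each $\gamma_j$ is a finite conjunction of formulas $r=r'$ and $r\in S_i$, for terms $r,r'$ in $a,\bar b$. The \emph{basic} geometric operations are those sending $S$ to the filter it generates, $S$ to the ideal it generates, and $\bar S$ to the image $h[\bar S]$ under a connective.

\begin{defi}
Let $\Gamma$ be a set of geometric operations. A family $\cS$ of subsets of $\A$ is \emph{$\Gamma$-closed} if it contains all singletons and is closed under the basic operations and those in $\Gamma$. The \emph{$\Gamma$-frame} $\F(\A,\cS)$ is then the restriction of $\F(\A)$ to the filters and ideals in $\cS$, and $\A^{\cS}$ is its complex algebra.
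\end{defi}

This is a frame, since $R_f(\bar V,I)$ says that $I$ meets the filter generated by $f[\bar V]$, and dually. As $\cS$ contains the principal filters and ideals, $\A$ embeds in $\A^{\cS}$.

\begin{defi}
$\Sigma$ is \emph{geometrically persistent} if there is a countable $\Gamma$ such that $\A^{\cS}\models\Sigma$ for every countable $\A\models\Sigma$ and every countable $\Gamma$-closed $\cS$.
\end{defi}

Next, let $T$ be a classical first-order theory in a countable many-sorted relational language, extending the language and axioms of frames. For each proposition variable $p$, add predicates $p^1$ on $X$ and $p^\partial$ on $Y$, with an axiom saying that they form a concept. The definition of $\F^+$ translates each term $t$ into first-order formulas $t^1(x)$ and $t^\partial(y)$, which provably form a concept.

\begin{defi}
$\Log(T)$ is the set of inequalities $s\le t$ such that $\forall x(s^1(x)\to t^1(x))$ is classically derivable from $T$ and the concept axioms. We call $\Sigma$ \emph{elementarily determined} if its set of consequences is $\Log(T)$ for some $T$.
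\end{defi}

By the completeness theorem, $\Log(T)$ consists of the inequalities valid in the complex algebras of all models of $T$.

\begin{exa}
A Kripke frame on a set $W$ is a frame with $X=Y=W$ and with $N$ the relation $\ne$. The relation $R_f$ of an operator is the complement of its accessibility relation, and negation is a member of $\cF$ with $R_\neg$ equal to $\neq$. So the modal logic of an elementary class is elementarily determined.

An LE $\A$ gives the frame $(A,A,\le)$, where $R_f(\bar a,b)$ means $f(\bar a)\le b$ and $R_g(\bar a,b)$ means $b\le g(\bar a)$. Its complex algebra is the MacNeille completion of $\A$, with lower extensions for $\cF$ and upper extensions for $\cG$. So the logic of any finite LE, and that of any variety closed under these completions, is elementarily determined.
\end{exa}

\begin{prop}\label{prop:ind}
Let $\Sigma$ consist of the axioms of a normal or regular signature and of inductive inequalities, in the sense of \cite{CoPa}. Then $\Sigma$ is elementarily determined.
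\end{prop}
\begin{proof}
Let $T$ be the first-order theory of the frames $\F(\A)$ with $\A\models\Sigma$. Since $\A$ embeds in $\A^\delta$, every member of $\Log(T)$ follows from $\Sigma$. Conversely, let $\F\models T$, and write $\hat w$ for the concept generated by a point $w$. As in canonical frames, some $x$ generates $\bot$ and some $y$ generates $\top$.

The algebra $\F^+$ inherits the infinitary distribution laws of canonical extensions, because they are first-order conditions on frames. Indeed, $f(\bar u)$ is the join of the $f(\hat w_1,\dots,\hat w_n)$ with $\bar w\in\bar u^{\eps_f}$. So $f$ preserves nonempty joins in a monotone coordinate iff, for every $y$ and all points in the other coordinates, the set $\{x\mid f(\dots,\hat x,\dots)\le\hat y\}$ is an extent or is empty. The other cases are order-variants, and by monotonicity the laws for empty joins reduce to variable-free inequalities.

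ALBA turns each inductive inequality into pure quasi-inequalities \cite[Theorem 6.9]{CoPa}. The proof that its output is equivalent to its input \cite[Theorem 5.1 and Remark 5.6]{CoPa} uses only these distribution laws, and the facts that nominals range over a join-generating set containing $\bot$ and co-nominals over a meet-generating set containing $\top$. It thus applies to $\F^+$, with the $\hat x$ and the $\hat y$ in these roles. The output is then a first-order sentence about $\F$, and it belongs to $T$ by \cite[Theorem 7.8]{CoPa}. Hence $\F^+\models\Sigma$.
\end{proof}

\section{Elementarily determined logics are constructively canonical}\label{sec:fine}

The proof below replaces the saturated model of \cite{Fi,GeHaVe} by a Boolean-valued model made of partial types. Models of this sort are familiar from constructive completeness proofs \cite{Sa}, and ours is close to the canonical extension of a hyperdoctrine studied by Coumans \cite{Cou}.

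\begin{thm}\label{thm:fine}
The following is provable in intuitionistic higher-order logic with natural numbers: if $\A\models\Log(T)$, then $\A^\delta\models\Log(T)$.
\end{thm}
\begin{proof}
Add concept predicates $a^1,a^\partial$ for all $a\in A$, and let $\vdash$ denote classical derivability from $T$ and their concept axioms. Let $\B$ be the LE of terms with variables from $A$, preordered by ${}\vdash\forall x(s^1(x)\to t^1(x))$ and taken modulo equivalence.

Evaluation of terms is a well defined surjection $\B\to\A$. To see this, note that a derivation contains finitely many occurrences of elements of $A$, and its correctness depends on finitely many equalities between them. Replace the occurrences by proposition variables, identified as these equalities require. This exhibits $s\le t$ as an instance of a member of $\Log(T)$. By Lemma \ref{lem:onto}, it now suffices to show that $\B^\delta\models\Log(T)$.

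\emph{A Boolean-valued model.} A \emph{condition} is a set $\Delta$ of formulas whose free variables lie in some finite set. For a set $C$ of conditions, let $C^\perp$ consist of the $\Delta$ such that $\Delta\cup\Delta'\vdash\bot$ for all $\Delta'\in C$. The sets $C^\perp$ are closed under enlarging conditions, and form a complete lattice $\mathbb D$ in which meets are intersections. For any $C$ and any $D\in\mathbb D$, the set
\[
C\Rightarrow D=\{\Delta\mid\Delta\cup\Delta'\in D\text{ for all }\Delta'\in C\}
\]
is in $\mathbb D$, and $\Rightarrow$ restricts to a Heyting implication on $\mathbb D$. The associated negation is $D\mapsto D^\perp$, which is an involution. So $\mathbb D$ is a complete Boolean algebra.

For a formula $\theta$ put $|\theta|=\{\Delta\mid\Delta\vdash\theta\}=\{\{\neg\theta\}\}^\perp$. Then $|\bot|$ is the least element, and $|\theta\to\theta'|=|\theta|\Rightarrow|\theta'|$. Also $|\forall w\,\theta(w)|=\bigcap_w|\theta(w)|$, since every condition leaves some variable unused. We have therefore defined a $\mathbb D$-valued model of $T$, whose individuals are the variables.

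\emph{Interpreting $\B^\delta$.} For a variable $w$ of sort $X^e$, put $\Delta_w=\{t\in B\mid\Delta\vdash t^e(w)\}$. This is a filter if $e=1$ and an ideal if $e=\partial$. For $u\in\B^\delta$ put
\[
\|u^e(w)\|=\{\Delta\mid\Delta_w\in u^e\}.
\]
We claim that for all $\bar u$, $\eps$, $\theta$ and $\Delta$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\Delta\in\bigcap_{\bar w}\big(\bigcap_i\|u_i^{\eps_i}(w_i)\|\Rightarrow|\theta(\bar w)|\big)$;
\item[(ii)] for every $\bar V\in\bar u^\eps$ there are $t_i\in V_i$ with $\Delta\vdash\forall\bar w\big(\bigwedge_it_i^{\eps_i}(w_i)\to\theta(\bar w)\big)$.
\end{enumerate}
Assume (i), and take $\bar V\in\bar u^\eps$ and fresh distinct variables $\bar w$. The condition $\Delta'=\{t^{\eps_i}(w_i)\mid t\in V_i,\ i\le n\}$ lies in each $\|u_i^{\eps_i}(w_i)\|$, so $\Delta\cup\Delta'\vdash\theta(\bar w)$. The derivation uses finitely many members of each $V_i$. They can be replaced by their meet if $V_i$ is a filter, and by their join if it is an ideal. Generalizing on $\bar w$ gives (ii). Conversely, given $\bar w$ and $\Delta'\in\bigcap_i\|u_i^{\eps_i}(w_i)\|$, apply (ii) to $V_i=\Delta'_{w_i}$ to get $\Delta\cup\Delta'\vdash\theta(\bar w)$.

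Take for $\theta$ the formula $xNy$, and then the formula $R_g(\bar w,x)$. The claim gives
\begin{align*}
\bigcap_y\big(\|u^\partial(y)\|\Rightarrow|xNy|\big)&=\{\Delta\mid\Delta_x\text{ meets every }I\in u^\partial\}=\|u^1(x)\|,\\
\bigcap_{\bar w}\Big(\bigcap_i\|u_i^{\eps_g^\partial(i)}(w_i)\|\Rightarrow|R_g(\bar w,x)|\Big)&=\{\Delta\mid R_g(\bar V,\Delta_x)\text{ for all }\bar V\in\bar u^{\eps_g^\partial}\}=\|g(\bar u)^1(x)\|.
\end{align*}
Clearly $u\mapsto\|u^1(x)\|$ preserves finite meets, and the duals of all three statements hold as well.

Given an assignment $p\mapsto u_p$ in $\B^\delta$, interpret $p^e(w)$ by $\|u_p^e(w)\|$. By the first identity and its dual, these sets lie in $\mathbb D$ and the concept axioms hold. They respect equality by definition. By induction on terms, each formula $r^e(w)$ has the value $\|r(\bar u)^e(w)\|$.

Now let $s\le t$ be in $\Log(T)$. Classical derivations are sound for Boolean-valued models, by an induction which is intuitionistically valid. So $\|s(\bar u)^1(x)\|\subseteq\|t(\bar u)^1(x)\|$. Every filter $F$ of $\B$ equals $\Delta_x$ for $\Delta=\{r^1(x)\mid r\in F\}$. Hence $s(\bar u)\le t(\bar u)$.
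\end{proof}

\begin{cor}\label{cor:fine}
Every elementarily determined set of inequalities is constructively canonical. In particular, inductive inequalities are canonical for normal and regular LEs in every Grothendieck topos.
\end{cor}

\section{Geometrically persistent inequalities are constructively canonical}\label{sec:sound}

In this section we extract a countable classical counterexample from a failure of canonicity in a topos. The construction is in the style of Henkin's method and of model-theoretic forcing.

\begin{thm}\label{thm:sound}
Every geometrically persistent $\Sigma$ is constructively canonical.
\end{thm}
\begin{proof}
Let $\A\models\Sigma$ in a Grothendieck topos $\cE$, and suppose that a member $s\le t$ of $\Sigma$ is not valid in $\A^\delta$. Given a countable $\Gamma$, which we may take to include the basic operations, we construct a countable $\A_\infty\models\Sigma$ and a countable $\Gamma$-closed $\cS_\infty$ such that $\A_\infty^{\cS_\infty}$ refutes $s\le t$.

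\emph{Stages.} A \emph{stage} is a pair $(U,W)$, where $W$ is a proper subobject of an object $U$. An \emph{extension} of it is a stage $(U',W')$ with a map $\pi:U'\to U$ such that $\pi^*W\subseteq W'$. Parameters over $U$ are tacitly pulled back along $\pi$. A statement $\chi$ with parameters over $U$ has a truth value $\val\chi\subseteq U$, and the stage \emph{forces} $\chi$ if $\val\chi\cup W=U$. Forcing passes to extensions and to consequences of finitely many forced statements. If $\val\chi\subseteq W$, then no extension forces $\chi$.

For a subset $S$ of $A$ defined over $U$, put $S^W=\{a\mid a\in S\text{ or }W\}$, reading $W$ as a truth value. If $S$ is a filter or an ideal, so is $S^W$.

Let $U_0$ be the object of triples $(\bar u,F_0,I_0)$ with $\bar u$ in $\A^\delta$, $F_0\in s(\bar u)^1$ and $I_0\in t(\bar u)^\partial$. Let $W_0=\val{F_0\text{ meets }I_0}$. By assumption $(U_0,W_0)$ is a stage.

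Call $(h,\bar v)$ \emph{relevant} if $h(\bar r)$ is a subterm of $s$ or $t$ and $\bar v=\bar r(\bar u)$. We also call $(\mathrm{id},r(\bar u))$ relevant for each subterm $r$. Here the identity operation is counted once in $\cF$ and once in $\cG$, and $R_{\mathrm{id}}$ is `meets'.

\emph{The construction.} We choose successive extensions $(U_n,W_n)$, countable subalgebras $A_n\subseteq\mathrm{Hom}(U_n,A)$, and countable sets $\cS_n\subseteq\mathrm{Hom}(U_n,\mathcal PA)$. These contain the pullbacks of their predecessors. The set $\cS_n$ contains the singletons of members of $A_n$ and is closed under $\Gamma$, and $F_0,I_0\in\cS_0$. Only countably many of the following tasks arise, so we can attend to each of them infinitely often.
\begin{enumerate}
\item[(T1)] Let $\chi$ be `$a\in\Phi(\bar S)$' with $\Phi\in\Gamma$, or `$S$ meets $S'$', with parameters already chosen. It has the form $\bigvee_j\exists\bar b\,\gamma_j$. If the current stage $(U,W)$ forces $\chi$, then some projection $\pi:\val{\gamma_j}\to U$ does not factor through $W$. Pass to $(\val{\gamma_j},\pi^*W)$, and add the witnesses $\bar b$.
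\item[(T2)] Let $(g,\bar v)$ be relevant with $g\in\cG$, and let $F$ be a chosen subset which is a filter. Let $\pi:U'\to U$ be the object of tuples $\bar V\in\bar v^{\eps_g^\partial}$. The $V_i$ are inhabited, so
\[
W':=\val{R_g(\bar V,F^W)}=\val{R_g(\bar V,F)}\cup\pi^*W .
\]
If $F^W\in g(\bar v)^1$ is not valid over $U$, then $W'\ne U'$. In that case pass to $(U',W')$, and add $\bar V$. Proceed dually for $\cF$ and ideals.
\end{enumerate}

\emph{The limit.} Let $\A_\infty$ be the direct limit of the $A_n$, with $a$ and $b$ identified if some stage forces $a=b$. It is a countable LE satisfying $\Sigma$. For $S\in\cS_n$, let $S_\infty$ consist of the classes of those $a$ for which some stage forces $a\in S$. By (T1), we have $\Phi(\bar S)_\infty=\Phi(\bar S_\infty)$ for $\Phi\in\Gamma$, and $S_\infty$ meets $S'_\infty$ iff some stage forces that $S$ meets $S'$. The same equivalence follows for the relations $R_h$. So the sets $S_\infty$ form a countable $\Gamma$-closed family $\cS_\infty$. Since $\Gamma$ contains filter generation, every filter in $\cS_\infty$ is $F_\infty$ for some chosen filter $F$, and similarly for ideals.

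For $v=r(\bar u)$, let $v_\infty^e$ consist of the $S_\infty$ such that $S$ is a chosen filter (for $e=1$) or ideal (for $e=\partial$), and $S^{W_n}\in v^e$ is valid over $U_n$ for some $n$. This validity persists at later stages. For relevant $(g,\bar v)$ and a chosen filter $F$ we claim:
\begin{equation}\label{eq:limit}
F^{W_n}\in g(\bar v)^1\text{ for some }n\quad\text{iff}\quad R_g(\bar V_\infty,F_\infty)\text{ for all }\bar V_\infty\in\bar v_\infty^{\eps_g^\partial}.
\end{equation}
If the left side holds, then $R_g(\bar V^{W_n},F^{W_n})$ is valid over $U_n$ for large $n$, so stage $n$ forces $R_g(\bar V,F)$. If it fails, then (T2) supplies $\bar V\in\bar v^{\eps_g^\partial}$ for which $R_g(\bar V,F)$ is never forced. This proves \eqref{eq:limit}.

For $g=\mathrm{id}$, \eqref{eq:limit} and its dual show that each $v_\infty$ is a concept of $\F(\A_\infty,\cS_\infty)$. They also show that the condition defining membership in $v^e_\infty$ does not depend on the representative $S$. Hence $v\mapsto v_\infty$ respects the lattice operations occurring in $s$ and $t$. By \eqref{eq:limit} and its dual, it respects the other connectives too. So $s(\bar u_\infty)=s(\bar u)_\infty$ and $t(\bar u_\infty)=t(\bar u)_\infty$. The extent of the first contains $(F_0)_\infty$, and the intent of the second contains $(I_0)_\infty$. These two sets do not meet, by the choice of $W_0$. Thus $s(\bar u_\infty)\not\le t(\bar u_\infty)$.
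\end{proof}

\section{Constructive canonicity}\label{sec:main}

For the converse, we assemble countable counterexamples into a classifying topos. In that topos every subset of the generic algebra has a geometric definition, so no unwanted filters or ideals appear.

\begin{thm}\label{thm:complete}
Every constructively canonical $\Sigma$ is geometrically persistent.
\end{thm}
\begin{proof}
Suppose that $\Sigma$ is not geometrically persistent. As $\Sigma$ is countable, a single member $s\le t$ fails for every countable $\Gamma$. Otherwise we could take the union of sets $\Gamma$ which work for the separate members. For each countable $\Gamma$, choose $\A_\Gamma\models\Sigma$, a $\Gamma$-closed $\cS_\Gamma$, and an assignment in $\A_\Gamma^{\cS_\Gamma}$ refuting $s\le t$. Write $r_\Gamma$ for the value of a subterm $r$ of $s$ or $t$.

Let $M_\Gamma$ be the following many-sorted structure. One sort carries the LE $\A_\Gamma$. For each $r$ and $e\in\{1,\partial\}$ there is a sort $C_r^e$ of \emph{names}, interpreted as the set $r_\Gamma^e$, together with the membership relation between $A_\Gamma$ and $r_\Gamma^e$. Say that a statement holds \emph{eventually} if it holds for all countable $\Gamma$ containing some fixed countable set. Countably many statements which hold eventually do so simultaneously.

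\emph{The topos.} Let $\mathcal C$ be the finite-limit syntactic category of this many-sorted language. Its objects are the finite conjunctions $\kappa$ of atomic formulas in context, and it is countable. Each $M_\Gamma$ gives a left exact functor $\kappa\mapsto\kappa(M_\Gamma)$. Declare a sieve on $\kappa$ to cover if, eventually, its members are sent to a jointly surjective family. This is a Grothendieck topology. Stability follows from left exactness, and transitivity from the countability of sieves.

Let $\cE$ be the topos of sheaves. Let $M$ be the generic structure in $\cE$, so that $\kappa(M)$ is the sheafified representable on $\kappa$, and let $\A$ be its LE sort. The objects $\kappa(M)$ generate $\cE$, their subobjects correspond to closed sieves, and a sieve becomes jointly epimorphic iff it covers \cite[III.7]{MaMo}. Consequently:
\begin{enumerate}
\item[(G1)] a geometric sequent holds in $M$ iff it eventually holds in $M_\Gamma$;
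\item[(G2)] every subobject of an object $\kappa(M)$ is defined by a geometric formula.
\end{enumerate}
In particular $\A\models\Sigma$. We need one more property.
\begin{enumerate}
\item[(G3)] For each geometric formula $\chi(a,\bar m)$, eventually every set $\{a\in A_\Gamma\mid M_\Gamma\models\chi(a,\bar m)\}$ with parameters $\bar m$ belongs to $\cS_\Gamma$.
\end{enumerate}
To see this, write $\chi$ as a countable disjunction of existentially quantified conjunctions. Eliminate by substitution the equalities which involve a bound name. Bound names then occur only in membership atoms. Every extent and intent contains the improper filter or ideal $A_\Gamma$, which satisfies all such atoms, so those atoms can be deleted. For each of the finitely many patterns of equality among the free names, what remains is a geometric operation applied to these names and to singletons. So (G3) holds as soon as $\Gamma$ contains these operations.

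\emph{The assignment.} Inside $\cE$, each name determines a filter or an ideal of $\A$. Define
\begin{align*}
v_r^1&=\{F\text{ a filter}\mid F\text{ meets every name in }C_r^\partial\},\\
v_r^\partial&=\{I\text{ an ideal}\mid I\text{ meets every name in }C_r^1\}.
\end{align*}
Let $F$ be a filter of $\A$ defined over $\kappa(M)$. By (G2) it is given by a geometric formula $\chi(a,\bar m)$. By (G1) and (G3), eventually this formula defines a filter $F_{\bar m}\in\cS_\Gamma$ for each $\bar m\in\kappa(M_\Gamma)$. Moreover,
\begin{equation}\label{eq:generic}
F\in v_r^1\text{ over }\kappa(M)\quad\text{iff}\quad\text{eventually, }F_{\bar m}\in r_\Gamma^1\text{ for all }\bar m\in\kappa(M_\Gamma).
\end{equation}
Indeed, since $r_\Gamma$ is a concept, both sides say that the sequent $\kappa(\bar m)\vdash\exists a\,(\chi(a,\bar m)\wedge a\in n)$, with a free variable $n$ of sort $C_r^\partial$, eventually holds. The dual of \eqref{eq:generic} holds for ideals.

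Universal statements about filters and ideals can be checked over the generating objects $\kappa(M)$. So by \eqref{eq:generic} and (G1), every member of $v_r^1$ meets every member of $v_r^\partial$, and the names in $C_r^e$ belong to $v_r^e$. It follows that $v_r\in\A^\delta$.

We check that $v_r$ is the value of $r$ under the assignment $p\mapsto v_p$. For $\wedge$ and $\top$ this is immediate from \eqref{eq:generic}. Let $r=g(r_1,\dots,r_k)$ and $\bar v=(v_{r_1},\dots,v_{r_k})$. If $F\in g(\bar v)^1$, then $R_g(\bar n,F)$ holds for all tuples $\bar n$ of names of the sorts $C_{r_i}^{\eps_g^\partial(i)}$. This is a geometric sequent, so eventually $F_{\bar m}\in r_\Gamma^1$ for all $\bar m$, and hence $F\in v_r^1$. Conversely, let $F\in v_r^1$ and $\bar V\in\bar v^{\eps_g^\partial}$ over some $\kappa(M)$. By \eqref{eq:generic} and its dual, eventually $R_g(\bar V_{\bar m},F_{\bar m})$ for all $\bar m$. So $R_g(\bar V,F)$ by (G1). The remaining cases are dual.

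If $\A^\delta$ satisfied $s\le t$, every name in $C_s^1$ would meet every name in $C_t^\partial$. By (G1) we would eventually have $s_\Gamma\le t_\Gamma$, which is false. So $\Sigma$ is not canonical in $\cE$.
\end{proof}

We can now state the main theorem. Its third item says that, with infinitary frame conditions allowed, every instance of constructive canonicity can be established through a frame condition.

\begin{thm}[Main]\label{thm:main}
For any set $\Sigma$ of inequalities in a countable signature of monotone lattice expansions, the following are equivalent.
\begin{enumerate}
\item $\Sigma$ is constructively canonical.
\item $\Sigma$ is geometrically persistent.
\item There are a countable $\Gamma$ and an $L_{\omega_1\omega}$-sentence $\theta$ in the language of frames such that every $\Gamma$-frame of an LE satisfying $\Sigma$ is a model of $\theta$, and $\F^+\models\Sigma$ for every frame $\F\models\theta$.
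\end{enumerate}
These conditions hold whenever $\Sigma$ is elementarily determined.
\end{thm}
\begin{proof}
Items 1 and 2 are equivalent by Theorems \ref{thm:sound} and \ref{thm:complete}, and 3 clearly implies 2. The last assertion is Corollary \ref{cor:fine}.

Assume 2, witnessed by $\Gamma$. With extra sorts for $\A$ and $\cS$, an $L_{\omega_1\omega}$-sentence $\alpha$ says that a frame is a $\Gamma$-frame of an LE satisfying $\Sigma$. With extra concept predicates, an $L_{\omega_1\omega}$-sentence $\beta$ says that a frame refutes some member of $\Sigma$. The sentence $\alpha\wedge\beta$ has no countable model, and hence no model. The interpolation theorem for $L_{\omega_1\omega}$ \cite{Lo}, in its many-sorted form \cite{Fe}, gives $\theta$ in the common language with $\alpha\models\theta$ and $\theta\models\neg\beta$.
\end{proof}

\begin{cor}\label{cor:abs}
Constructive canonicity is a $\Sigma^1_2$ property of $\Sigma$, and so cannot be changed by forcing. Every constructively canonical logic is the logic of a countable frame.
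\end{cor}
\begin{proof}
Geometric persistence asserts that there is a real $\Gamma$ such that all reals coding $\A$, $\cS$ and an assignment satisfy an arithmetical condition. Shoenfield's absoluteness theorem therefore applies. For the last claim, take a countable $\Gamma$-frame of the free algebra on countably many generators.
\end{proof}

\section{The scope of constructive canonicity}\label{sec:scope}

\subsection{A logic of no elementary class of Kripke frames}

The following is a variant of the example of Goldblatt, Hodkinson and Venema \cite{GoHoVe}. Only its constructive canonicity is new. For $n\ge2$, let $G_n$ be a finite graph whose girth and chromatic number exceed $n$ \cite{Er}. We use the Boolean language with a diamond $\Diamond$ and the universal diamond $\sE$. Let $\Sigma_\infty$ be the logic of the Kripke frames with a reflexive point, let $\Sigma_n$ be the logic of $G_2,\dots,G_n$, and let $\Sigma=\Sigma_\infty\cap\bigcap_n\Sigma_n$.

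\begin{prop}\label{prop:ghv}
This $\Sigma$ is constructively canonical, but is not the logic of any elementary class of Kripke frames.
\end{prop}
\begin{proof}
The term $c_n(\bar p)=\neg\sE\big(\bigwedge_{i=1}^n\neg p_i\vee\bigvee_{i=1}^n(p_i\wedge\Diamond p_i)\big)$ says that $\bar p$ is an $n$-colouring. We use two facts about $\Sigma$-algebras. Both concern quasi-equations, so it is enough to verify them in sets.

First, if $c_n(\bar a)=\top$ for some $\bar a$, then the algebra satisfies $\Sigma_n$. This is because $c_n(\bar p)\wedge s\le t$ is in $\Sigma$ whenever $s\le t$ is in $\Sigma_n$.

Second, if all $c_n$ vanish identically, then the algebra satisfies $\Sigma_\infty$. We may assume that it is subdirectly irreducible, so that $\sE a=\top$ for $a\ne\bot$. The elements $a$ with $a\wedge\Diamond a=\bot$ generate a proper ideal. An ultrafilter disjoint from this ideal contains no element $b\wedge\neg\Diamond b$, and so is reflexive.

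Now work in a topos. Let $\A\models\Sigma$, let $s\le t$ be in $\Sigma$, and let $F\in s(\bar u)^1$ and $I\in t(\bar u)^\partial$. By Corollary \ref{cor:fine} and Lemma \ref{lem:onto}, the images of $F$ and $I$ meet in every quotient of $\A$ which satisfies $\Sigma_\infty$ or some $\Sigma_n$. Values of the $c_n$ are fixed by $\sE$, so the Boolean congruences identifying such values with $\bot$ or $\top$ respect all operations. Identifying all of them with $\bot$, we find $a\in F$, $b\in I$ and values $e_1,\dots,e_k$ with $a\wedge\neg b\le\bigvee_je_j$. Identifying $e_j$ with $\top$, we find $a_j\in F$ and $b_j\in I$ with $a_j\wedge\neg b_j\wedge e_j=\bot$. Then $a\wedge\bigwedge_ja_j\le b\vee\bigvee_jb_j$, so $F$ meets $I$.

By \cite{Go95}, the logic of an elementary class is also the logic of an elementary class containing the ultrafilter frames of all its algebras. For $\Sigma$, that class would contain the $G_n$, and hence a nonprincipal ultraproduct of them. This ultraproduct is acyclic and therefore $2$-colourable, whereas $c_2(\bar p)\le\bot$ is in $\Sigma$.
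\end{proof}

\subsection{Inequalities about cuts in arithmetic}\label{ssec:arith}

Take the signature of relation algebras with four more constants $\pi_0,\pi_1,+,\times$, and put all connectives in $\cF$. A number $x$ is read as a Cantor pair $(x_0,x_1)$, and the constants are intended as the graphs of the maps sending $x$ to $x_0$, $x_1$, $x_0+x_1$ and $x_0x_1$. We use two results of Tarski and Givant \cite[Chapter 4 and Section 8.4]{TaGi}. First, a relation algebra with functional elements $\pi_0,\pi_1$ such that $\pi_0^\smile;\pi_1=\top$ is representable. Second, over such projections, every first-order formula $\rho(x,y)$ defines the same relation as a variable-free term computable from $\rho$.

The fragment $I\Sigma_1$ of arithmetic is finitely axiomatizable \cite{HaPu}. So there is a finite set $\Lambda$ of inequalities which axiomatizes the variety generated by the algebras of all binary relations on models of $I\Sigma_1$. It consists of the relation algebra axioms, the axioms for the projections, and the translated axioms of arithmetic. It is elementarily determined, and hence constructively canonical.

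We identify an arithmetical formula $\rho(x,y)$ or $\alpha(x)$ with its term, and put
\[
\dia\rho p=\rho\,;p,\qquad[\rho]p=\neg\dia\rho\neg p,\qquad\sE=\dia\top,\qquad\sU=[\top].
\]
\emph{Modal terms} are built from variables and the constants $\alpha(x)$ by these operators and the Boolean ones. In an algebra of relations they are evaluated separately for each value of the second coordinate. Therefore:
\begin{quote}
$(*)$\quad An inequality between modal terms follows from $\Lambda$ if it holds for all subsets of every model of $I\Sigma_1$.
\end{quote}

Let $D_x$ be the finite set coded by the binary expansion of $x$. We name some formulas $\rho(x,y)$:
\[
\mathit{lt}:\ y<x,\qquad \mathit{sz}:\ |D_y|\le x,\qquad \mathit{sp}:\ D_x=D_{y_0}\cup D_{y_1},\qquad \mathit{in}_i:\ y\in D_{x_i}.
\]
The term $\Spl(p,q)=\dia{\mathit{sp}}([\mathit{in}_0]p\wedge[\mathit{in}_1]q)$ says that $D_x$ splits into a coded subset of $p$ and a coded subset of $q$. Put
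\[
H(p,q)=\sU([\mathit{lt}]p\to p)\wedge\sE\neg p\wedge\sU\big(p\to[\mathit{sz}](\Spl(p,\neg p)\wedge\Spl(q,\neg q))\big).
\]
For a modal term $\chi(p,q)$, let $\Lambda_\chi$ be $\Lambda$ together with $H(p,q)\wedge\chi(p,q)\le\bot$. Being finite, $\Lambda_\chi$ amounts to one inequality. The term $H$ is modelled on the semiregular cuts of Kirby and Paris \cite{KiPa}, and the term $\chi$ in Theorem \ref{thm:lem} on their strong cuts.

Write $\underline n$ for the constant $x=n$, and put $\nu=\bigvee_n\underline n\in\A^\delta$. The first lemma says that, in a counterexample to the canonicity of $\Lambda_\chi$, the value of $p$ must be $\nu$.

\begin{lem}\label{lem:cut}
The following holds in every Grothendieck topos and is provable in ZF. If $\A\models\Lambda_\chi$, $u,v\in\A^\delta$ and $z=H(u,v)\wedge\sE\chi(u,v)$, then $z\wedge u=z\wedge\nu$. Consequently $z\le\sE\chi(\nu,v)$.
\end{lem}

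A \emph{Scott set} is a nonempty family $\cX\subseteq\mathcal P(\N)$, closed under join and Turing reducibility, which contains a path through each of its infinite binary trees. If $\mathrm{Th}(\N)\in\cX$, let $K_{\cX}$ be the Kripke frame of the complete $1$-types of $\mathrm{Th}(\N)$ which lie in $\cX$. Two types are $\rho$-related if they have $\rho$-related realizations in an elementary extension of $\N$. In $K_{\cX}$, let $\nu$ be the set of types of standard numbers.

\begin{lem}\label{lem:scott}
If $\Lambda_\chi$ is constructively canonical, there is $Z\subseteq\N$ computing $\mathrm{Th}(\N)$ such that $\chi(\nu,v)=\varnothing$ for every countable Scott set $\cX\ni Z$ and every $v\subseteq K_{\cX}$.
\end{lem}

Both lemmas are proved in Appendix \ref{sec:app}. There and below we use the following intuitionistic facts about $\A\models\Lambda$. The algebra $\A^\delta$ is a complete relation algebra, so diamonds preserve all joins and boxes preserve all meets. Every element is a join of \emph{closed} elements, that is, of meets of filters of $\A$. By the definition of $\A^\delta$, if $C\subseteq A$ is inhabited and down-directed, then $\bigwedge C=\bot$ implies $\bot\in C$ (compactness), and $\dia\rho\bigwedge C=\bigwedge_{a\in C}\dia\rho a$ (the Esakia lemma). Finally, call $z$ \emph{global} if $\sE z=z$. For global $z$ and a modal term $r$, the element $z\wedge r(\bar u)$ depends only on the $z\wedge u_i$.

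\subsection{Excluded middle cannot be eliminated}

\begin{thm}\label{thm:lem}
There is an inequality in a finite signature whose canonicity is provable in ZF and holds in every Boolean Grothendieck topos, but which is not constructively canonical.
\end{thm}
\begin{proof}
Let $\mathit{fun}$ say that $D_x$, as a set of pairs, is a partial function. We take $\Lambda_\chi$ for
\[
\chi(p)=\mathit{fun}\wedge\neg\Spl\big(\dia{\pi_0}p\to\dia{\pi_1}p,\ \dia{\pi_0}p\to\neg\dia{\pi_1}p\big).
\]

\emph{Canonicity, using excluded middle but no choice.} By Lemma \ref{lem:cut} it suffices to show $\chi(\nu)=\bot$. Otherwise there is a closed $k\ne\bot$ below $\chi(\nu)$. Go through the pairs $(n,m)\in\N^2$ in order. At each step, meet $k$ with the constant $(n,m)\in D_x$ if the result is not $\bot$, and with its negation otherwise. By compactness we obtain a closed $k'$ with $\bot\neq k'\le k$ which decides all these constants. Let $P$ be the set of pairs decided positively. Since $k'\le\mathit{fun}$, the set $P$ is a partial function.

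Let $\beta_j(x)$ say that the pairs in $D_{x_0}$ with first coordinate below $j$ belong to $P$, and that $D_{x_1}$ contains no pair with both coordinates below $j$. This is a first-order formula, as it mentions finitely many members of $P$. A coded set which agrees with $P$ on $[0,j)^2$ can be split into its part in that square and the rest. So $k'\le\dia{\mathit{sp}}\beta_j$ by $(*)$. The $\beta_j$ decrease, so the Esakia lemma gives $k'\le\dia{\mathit{sp}}e$, where $e=\bigwedge_j\beta_j$. For all $n$ and $m$ we have
\[
e\le[\mathit{in}_0](\dia{\pi_0}\underline n\to\dia{\pi_1}\nu),\qquad e\le[\mathit{in}_1]\neg(\dia{\pi_0}\underline n\wedge\dia{\pi_1}\underline m).
\]
Taking meets over $n$ and $m$ gives $k'\le\neg\chi(\nu)$, a contradiction.

\emph{Failure of constructive canonicity.} Suppose that $Z$ is as in Lemma \ref{lem:scott}. By iterating the low basis theorem \cite{JoSo}, there is a countable Scott set $\cX$ containing $Z$ but not its Turing jump $Z'$. Let $P$ consist of the $(n,m)$ such that the $n$th machine with oracle $Z$ halts on input $n$ in exactly $m$ steps. Consider the partial type saying that $D_x$ is a partial function whose standard pairs are those of $P$. It is consistent and $Z$-computable, so it extends to some $\xi\in K_{\cX}$. Since $\xi\notin\chi(\nu)$, some $\mathit{sp}$-successor $\zeta\in K_{\cX}$ witnesses the splitting. Realize $\xi$ and $\zeta$ by $x$ and $y$ with $D_x=D_{y_0}\cup D_{y_1}$.

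If $n\in Z'$, then $D_x$ contains a standard pair $(n,m)$. The second argument of $\Spl$ excludes this pair from $D_{y_1}$, so it is in $D_{y_0}$. Conversely, suppose that $D_{y_0}$ contains a pair with standard first coordinate $n$. That pair is definable from $y$, so its type is in $K_{\cX}$. By the first argument of $\Spl$ its second coordinate is standard, and hence $n\in Z'$. Thus $n\in Z'$ iff $\zeta$ says that $n$ is in the domain of $D_{y_0}$. So $\zeta$ computes $Z'$, contrary to the choice of $\cX$.
\end{proof}

\subsection{The complexity of constructive canonicity}

\begin{thm}\label{thm:complexity}
In the signature of Section \ref{ssec:arith}, the set of constructively canonical inequalities is $\Sigma^1_2$-complete under many-one reductions.
\end{thm}
\begin{proof}
The upper bound is Corollary \ref{cor:abs}. Any $\Sigma^1_2$ set has the form
\[
\{i\mid T_{i,S}\text{ is well-founded for some }S\subseteq\N\},
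\]
where $T_{i,S}\subseteq\N^{<\N}$ is a tree, and whether $\sigma\in T_{i,S}$ is a primitive recursive condition on $i$, $\sigma$ and $S\cap[0,|\sigma|)$. Fix $i$, and read $x_1$ as a finite sequence. Let $\mathit{root}$ say that $x_1$ is empty, and let $\mathit{tree}$ say that $x_1\in T_{i,D_{x_0}}$, using a formula whose numerical instances are decided by $I\Sigma_1$. Let $\mathit{ext}(x,y)$ say that $y_0=x_0$ and $y_1$ extends $x_1$ by one entry. Let $\mathit{last}(x,y)$ say that $y$ is the last entry of $x_1$. Put
\[
\chi(p,q)=\sU(\mathit{root}\to q)\wedge\sU\big(q\to\mathit{tree}\wedge\dia{\mathit{ext}}(q\wedge\dia{\mathit{last}}p)\big).
\]
The inequality $\Lambda_\chi$ is computable from $i$. We show that it is constructively canonical iff some $T_{i,S}$ is well-founded.

Suppose that $T_{i,S}$ is well-founded. In a topos, take $\A,u,v,z$ as in Lemma \ref{lem:cut}, so that $z\le\chi(\nu,v)$. Let $k_\sigma$ be the meet over $n$ of the constants `$x_1=\sigma$ and $D_{x_0}$ agrees with $S$ below $n$'. We claim that $z\wedge v\wedge k_\sigma=\bot$ for all $\sigma$. If $\sigma\notin T_{i,S}$, this holds because $k_\sigma\wedge\mathit{tree}=\bot$. In general $k_\sigma\le[\mathit{ext}](\dia{\mathit{last}}\underline m\to k_{\sigma m})$, so
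\[
z\wedge v\wedge k_\sigma\le\bigvee_m\dia{\mathit{ext}}(z\wedge v\wedge k_{\sigma m}).
\]
The claim follows by induction on $T_{i,S}$, carried out outside the topos. As $k_\varnothing\le\mathit{root}$, we get $z\wedge k_\varnothing=\bot$. The Esakia lemma gives $\sE k_\varnothing=\top$, so $z=\sE(z\wedge k_\varnothing)=\bot$. Thus $\A^\delta\models\Lambda_\chi$.

Suppose instead that every $T_{i,S}$ has an infinite branch $b_S$. In any $K_{\cX}$, a type $\xi$ determines the set $S(\xi)$ of standard $n$ for which it contains $n\in D_{x_0}$. Let $v$ consist of the $\xi$ which contain $x_1=\sigma$ for some finite initial segment $\sigma$ of $b_{S(\xi)}$. Appending the next entry of that branch to $x_1$ gives an $\mathit{ext}$-successor in $v$. Hence $\chi(\nu,v)=K_{\cX}$, and by Lemma \ref{lem:scott}, $\Lambda_\chi$ is not constructively canonical.
\end{proof}

\section{Conclusions and further directions}\label{sec:concl}

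\paragraph{About the meta-theory.}
Theorem \ref{thm:fine} is itself intuitionistic. Theorem \ref{thm:main} is a classical theorem about intuitionistic universes, and it does not characterize provability in a formal system. Canonicity provable in intuitionistic higher-order logic implies geometric persistence. The converse fails by Theorem \ref{thm:complexity}, since provability is recursively enumerable.

\paragraph{Constructive canonicity and ALBA.}
The adjoints and minimal valuations with which ALBA works act on filters and ideals as geometric operations. By Theorem \ref{thm:main}, closure under operations of this kind is all that constructive canonicity ever requires. By Theorem \ref{thm:complexity}, no effective procedure can decide, or even enumerate, the cases in which it suffices.

\paragraph{Further directions.}
We have not characterized the inequalities which are canonical in every Boolean Grothendieck topos. By Theorem \ref{thm:lem} they form a strictly larger class. Theorems \ref{thm:lem} and \ref{thm:complexity} use relation algebras, and we do not know whether they hold for the language of lattices or of Heyting algebras.

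\appendix

\section{Appendix}\label{sec:app}

\subsection{Proof of Lemma \ref{lem:cut}}

The argument is intuitionistic. Its only outside inputs are $(*)$ and the elementary determination of $\Lambda$. Stated in terms of derivability these are arithmetical theorems of ZFC, so they are also theorems of ZF.

The element $z$ is global. Let $l_n$ be the constant $x<n$, so that $l_0=\bot$, $l_{n+1}=[\mathit{lt}]l_n$ and $\nu=\bigvee_nl_n$. By the first conjunct of $H$ and induction on $n$, we have $z\wedge l_n\le u$. Hence $z\wedge\nu\le u$, and it remains to show that $z\wedge u\wedge\neg\nu=\bot$.

For $a\in A$ put
\[
c_a=\sE a\to(\dia{\mathit{in}_0}a\vee\dia{\mathit{in}_1}a),\qquad c=\bigwedge_{a\in A}c_a .
\]
Given $n$ subsets of a model of $I\Sigma_1$, some coded set with at most $n$ elements meets all the nonempty ones. So $(*)$ gives $\neg l_n\le\dia{\mathit{sz}}[\mathit{sp}](c_{a_1}\wedge\dots\wedge c_{a_n})$. By the Esakia lemma, $\neg\nu\le\dia{\mathit{sz}}[\mathit{sp}]c$. Put $w_u=c\wedge[\mathit{in}_0]u\wedge[\mathit{in}_1]\neg u$, and define $w_v$ in the same way. The third conjunct of $H$ now yields
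\[
z\wedge u\wedge\neg\nu\le z\wedge\sE w_u\wedge\sE w_v .
\]
It is therefore enough to show that $z\wedge\sE e\wedge\sE e'=\bot$ for all closed $e\le w_u$ and $e'\le w_v$.

The elements $k_i=\dia{\mathit{in}_i^\smile}e$ are closed, and by residuation $k_0\le u$ and $k_1\le\neg u$. Suppose that $b\in A$ lies above $k_0\vee k_1$. Then $e\wedge\dia{\mathit{in}_i}\neg b=\bot$ for $i=0,1$. As $e\le c_{\neg b}$, it follows that $e\wedge\sE\neg b=\bot$, that is, $\sE e\le b$. Since $k_0\vee k_1$ is closed, we conclude that $\sE e\le k_0\vee k_1$.

By compactness there is $a\in A$ with $k_0\le a\le\neg k_1$. Then $\sE e\wedge u=\sE e\wedge k_0=\sE e\wedge a$. Similarly $\sE e'\wedge v=\sE e'\wedge a'$ for some $a'\in A$. As $\sE e\wedge\sE e'$ is global,
\[
z\wedge\sE e\wedge\sE e'\le H(a,a')\wedge\sE\chi(a,a')=\sE\big(H(a,a')\wedge\chi(a,a')\big)=\bot,
\]
where the last equality holds because $\A\models\Lambda_\chi$. \qed

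\subsection{Proof of Lemma \ref{lem:scott}}

Let $\A$ be the algebra of arithmetical binary relations on $\N$. It satisfies $\Lambda$. By induction in $\N$, the first two conjuncts of $H$ are incompatible in $\A$, so $\A\models\Lambda_\chi$. By Theorem \ref{thm:complete}, some countable $\Gamma$ witnesses the geometric persistence of $\Lambda_\chi$. Let $Z$ compute $\mathrm{Th}(\N)$ and an enumeration of the formulas defining $\Gamma$, and let $\cX\ni Z$ be a countable Scott set. The family $\cS$ of subsets of $A$ which are recursively enumerable in some member of $\cX$ is countable and $\Gamma$-closed. Hence $\A^{\cS}\models\Lambda_\chi$.

Let $K$ be the set of ultrafilters of $\A$ lying in $\cX$. If a filter and an ideal in $\cS$ are disjoint, the ultrafilters separating them form a nonempty $\Pi^0_1$ class relative to a member of $\cX$. So one of these ultrafilters is in $K$. It follows that $u\mapsto K\cap u^1$ is a Boolean isomorphism from $\A^{\cS}$ onto $\mathcal P(K)$.

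An ultrafilter $\xi\in K$ belongs to $\dia\rho u$ iff some $F\in u^1$ is disjoint from the ideal $\{a\mid\dia\rho a\notin\xi\}$. By separation again, this holds iff $\xi$ has a $\rho$-successor in $K\cap u^1$. So modal terms are evaluated in $\A^{\cS}$ as in the Kripke frame $K$ of the $2$-types in $\cX$. Restriction to the first variable maps $K$ onto $K_{\cX}$. It is a bounded morphism, because the possible lifts of a successor again form a nonempty $\Pi^0_1$ class. Hence $H\wedge\chi\le\bot$ is valid in $K_{\cX}$.

It remains to show that $H(\nu,v)=K_{\cX}$ for every $v$. The set $K_{\cX}$ contains a nonstandard type, and is closed under images of types by definable functions. The image of a nonstandard type under $x\mapsto x-1$ is a nonstandard $\mathit{lt}$-successor of it. This gives the first two conjuncts of $H$.

For the third, let $\xi$ be an $\mathit{sz}$-successor of a standard type. Then $\xi$ says that $|D_x|=j$ for some standard $j$. Let $\xi_1,\dots,\xi_j\in K_{\cX}$ be the types of the elements of $D_x$ in increasing order. Consider the definable function sending $x$ to the $y$ which has the $i$th element of $D_x$ in $D_{y_0}$ if $\xi_i\in v$, and in $D_{y_1}$ otherwise. The image of $\xi$ under this function witnesses that $\xi\in\Spl(v,\neg v)$. The same applies to $\nu$ in place of $v$. \qed

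\end{document}
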